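# Effective Sample Size in Sparse Network Models with Dependent Dyads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krivitsky and Kolaczyk showed that in sparse exponential random graph models with independent dyads, the maximum likelihood estimator is asymptotically normal and the effective sample size is the number $n$ of vertices. We extend this result to models whose sufficient statistics are arbitrary functions of vertex neighborhoods, subject to a Lipschitz condition. We assume no weak dependence, block structure or degree bound. A condition on trees decides whether the parameter can be estimated consistently. When it holds, the maximum likelihood estimator is asymptotically normal at rate $\sqrt n$, and Wald intervals are valid, on an open set of parameters whose complement has measure zero. This set contains every independence model. An offset for nonoverlapping triangles is also allowed. An example with information of order $n^2$ shows that the exceptional set cannot be removed.

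**Key words:** Asymptotic normality, exponential-family random graph model, Fisher information, mutuality, phase transition, triadic closure.

## 1. Introduction

An exponential random graph model is usually fitted to a single network, with standard errors read from the inverse Fisher information. Is this justified, and how much information does one network hold? Krivitsky and Kolaczyk (2015) answered both questions for the Bernoulli model with reciprocity. With offsets of $-\log n$ on ties and $+\log n$ on mutual ties, the network is sparse, the information has order $n$, and the maximum likelihood estimator (MLE) is asymptotically normal (their Theorem 3.2). Their proof needs independent dyads. They treated a triadic model by simulation, and identified two obstacles to going further: the analysis of the Fisher information, and a central limit theorem under global dependence.

Later work has gone in several directions. Feng and Leng (2024) allow other sparsity levels and covariates, keeping the dyads conditionally independent. Schweinberger and Stewart (2020) and Stewart (2024) obtain concentration and normal approximation when dependence is confined to given groups of vertices. Chandrasekhar and Jackson (2012) obtain asymptotically normal estimators for networks built from independently formed subgraphs.

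Less is known when the dependence is global and the mean degree is bounded. Mukherjee (2020) found the limiting normalizing constant, and consistent estimators, for statistics of the degree sequence. He left statistics of larger neighborhoods open. Chakraborty, van der Hofstad and den Hollander (2024) give consistent estimators for a model based on the number of vertices in triangles. Liu, Liu and Lu (2026) prove a central limit theorem for the edge count under a two-star penalty, in a model outside the class studied here. We know of no result giving the limit law of the MLE for a general class of sparse models with global dependence.

Here we prove such a result, for interactions of any strength and either sign. These models can have phase transitions, and the variational problem for the normalizing constant can have several maximizers, possibly degenerate. Our proof requires neither uniqueness nor nondegeneracy.

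Section 2 defines the models, and Section 3 states the main results. Section 4 treats confidence intervals. Section 5 gives an example in which normality fails, and Section 6 discusses what remains open. The proofs of the two theorems are in the Supplement.

## 2. Background

Let $y$ be a network on $\{1,\dots,n\}$ without loops. All networks in a model are directed, or all are undirected. Adjacency and distance ignore direction. Write $s(y)$ for the number of ties and $m(y)$ for the number of mutual dyads.

To describe the offsets, we divide the nonnull dyads into *blocks*, using one of two conventions.

- **Dyadic.** Each nonnull dyad is a block.
- **Triadic.** Each triangle that shares no dyad with another triangle is a block, and so is each remaining nonnull dyad.

A block $B$ has $|B|\in\{2,3\}$ vertices and carries the ties among them. Put $\rho(y)=\sum_B(|B|-1)$. We consider the models

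$$
\mathbb P_\theta(Y=y)=n^{-\rho(y)}\exp\{\theta^\top g(y)-\psi_n(\theta)\},\qquad \theta\in\mathbb R^p. \tag{2.1}
$$

For directed networks with the dyadic convention, $\rho=s-m$, which is the offset of Krivitsky and Kolaczyk. The Fisher information is $\mathcal I_n(\theta)=\nabla^2\psi_n(\theta)$, and $\hat\theta$ denotes the MLE over $\mathbb R^p$.

A *cycle* is a cycle of the vertex–block incidence graph, and its length is its number of blocks. A *tree* is a connected network with no cycle. Under the triadic convention, a tree may thus contain triangles. We assume throughout that there are constants $r\ge1$, $\ell\ge3$ and $C_0$, independent of $n$, for which the following hold.

**(L) Locality.** $g(y)=\sum_i f(\mathcal B_r(y,i))$, where $\mathcal B_r(y,i)$ is the rooted subnetwork induced by the vertices within distance $r$ of $i$. The fixed function $f$ is invariant under isomorphism and is normalized to vanish on an isolated vertex.

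**(T) Tameness.** $|g(y)-g(y')|\le C_0j$ whenever $y'$ is obtained from $y$ by deleting $j$ blocks, among them all blocks that lie on cycles of length at most $\ell$.

Condition (T) holds for every statistic with bounded change statistics. Examples are $s$, $m$, degree counts, geometrically weighted degrees, and degree-mixing terms such as $\sum_{ij}y_{ij}e^{-\deg i-\deg j}$. It also holds for transitive ties and for geometrically weighted edgewise shared partners with fixed nonnegative decay. Indeed, each tie contributes a bounded amount to these statistics, and the contribution of a surviving tie does not change. Two-star and triangle counts do not satisfy (T).

Estimability will depend on one further condition.

**(I) Identifiability.** The vectors $g(T)$, as $T$ ranges over all trees, span $\mathbb R^p$.

Finally, call $\theta$ an *independence parameter* if $\theta^\top g(T)=\sum_{B\subset T}\theta^\top g(B)$ for every tree $T$, the sum being over its blocks.

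## 3. Main results

### 3.1 Models with Local Statistics

We begin with what holds at every parameter value.

**Theorem 3.1.** *Let $\theta\in\mathbb R^p$.*

(a) *If $u\ne0$ and $u^\top g(T)=0$ for every tree $T$, then $u^\top\mathcal I_n(\theta)u=O(1)$. No estimator is consistent at both $\theta$ and $\theta+u$.*

(b) *If (I) holds, then the smallest eigenvalue of $\mathcal I_n(\theta)$ is at least $cn$ for large $n$, with $c>0$ locally uniform in $\theta$. The MLE exists with probability tending to one, and $\hat\theta-\theta=O_P(\sqrt{\log n/n})$. An explicit estimator has error $O_P(n^{-1/2})$.*

Our main result gives the exact information and the limit law.

**Theorem 3.2.** *The limit $\psi=\lim\psi_n/n$ exists on $\mathbb R^p$. There is an open set $\Theta$, which contains every independence parameter and has a complement of Lebesgue measure zero, on which $\psi$ is analytic. Put $J=\nabla^2\psi$. For every $\theta\in\Theta$,*

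$$
\frac{\mathcal I_n(\theta)}n\to J(\theta),\qquad \frac{g(Y)-n\nabla\psi(\theta)}{\sqrt n}\to N(0,J(\theta)).
$$

*If (I) holds, then $J(\theta)$ is positive definite and*

$$
\sqrt n\,(\hat\theta-\theta)\to N\big(0,J(\theta)^{-1}\big).
$$

*The convergence is locally uniform on $\Theta$.*

The proof has three steps. First, we show that $\psi_n-n\psi$ is at most $n^{o(1)}$ in size. This uses the colored configuration model and entropy of Bordenave and Caputo (2015), adapted to blocks.

Second, we show that the empirical distribution of neighborhoods nearly solves a compact analytic fixed-point equation. A finite-dimensional reduction and the Łojasiewicz inequality, in the manner of Simon (1983), place it close to an analytic set. By Sard's theorem, for almost every $\theta$ each point of that set can follow a change in $\theta$.

Third, we move probability mass in the resulting directions. This shows that $\psi_n-n\psi$ is nearly convex on the scale $n^{-1/2}$. A small, nearly convex function is nearly constant, which gives the central limit theorem.

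### 3.2 Bernoulli Model with Reciprocity

If every $\theta$ is an independence parameter, then $\Theta=\mathbb R^p$. The proof of Lemma S.5 also gives

$$
\nabla\psi(\theta)=\sum_B \frac{e^{\theta^\top g(B)}}{\operatorname{aut}(B)}\,g(B), \tag{3.1}
$$

where the sum is over isomorphism classes of blocks and $\operatorname{aut}$ counts automorphisms.

Take the dyadic convention, $g=(s,m)$ and $\theta=(\alpha,\beta)$. Then $J$ is the Hessian of $e^\alpha+\frac12e^{2\alpha+\beta}$, and

$$
J^{-1}=e^{-\alpha}\begin{pmatrix}1&-2\\-2&4+2e^{-\alpha-\beta}\end{pmatrix}.
$$

This recovers Theorem 3.2 of Krivitsky and Kolaczyk at every $(\alpha,\beta)$. Now add any statistics satisfying (L) and (T), keeping (I). Asymptotic normality then holds on an open neighborhood of the whole $(\alpha,\beta)$-plane, and at almost every other parameter.

### 3.3 Triadic Effects

Consider undirected networks, and let $t(y)$ be the number of ties that lie in a triangle. Under the dyadic convention $t$ vanishes on trees. By Theorem 3.1(a), its coefficient has a bounded effective sample size.

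Krivitsky and Kolaczyk proposed the offset $n^{-s+t/3}$ instead. The triadic convention gives $n^{-s+t_1/3}$, where $t_1$ counts only ties in triangles that share no tie with another triangle. The two offsets agree on networks without overlapping triangles. For the second offset, Theorem 3.2 and (3.1) give the behavior that their simulations suggested.

**Corollary 3.3.** *Let $\mathbb P(Y=y)\propto n^{-s(y)+t_1(y)/3}e^{\alpha s(y)+\gamma t(y)}$. For every $(\alpha,\gamma)\in\mathbb R^2$,*

$$
\sqrt n\begin{pmatrix}\hat\alpha-\alpha\\ \hat\gamma-\gamma\end{pmatrix}\to
N\left(0,\;2e^{-\alpha}\begin{pmatrix}1&-1\\-1&1+\frac13e^{-2\alpha-3\gamma}\end{pmatrix}\right).
$$

Here $J$ is the Hessian of $\frac12e^\alpha+\frac16e^{3\alpha+3\gamma}$. Theorem 3.2 also allows reciprocity, degree and triadic terms in the same model.

## 4. Coverage of Wald confidence intervals

Assume (I), and let $\theta\in\Theta$. Since $\mathcal I_n/n\to J$ locally uniformly and $\hat\theta$ is consistent, $\mathcal I_n(\hat\theta)/n\to J(\theta)$ in probability. Hence, with $z^*$ the usual normal quantile, the intervals

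$$
\hat\theta_j\pm z^*\sqrt{\big(\mathcal I_n(\hat\theta)^{-1}\big)_{jj}}
$$

have asymptotically nominal coverage. They do not require knowledge of $\psi$.

The expansion (S.13) also shows that the model is locally asymptotically normal at $\theta$. Thus the MLE is asymptotically efficient, and the likelihood ratio statistic for $\theta$ converges to $\chi^2_p$.

## 5. Example: Coexisting phases

One might hope that $\Theta=\mathbb R^p$ always. This fails even for statistics of the degrees, as an analogue of the Widom–Rowlinson model shows.

Take directed networks and the dyadic convention. Let $w(y)$ count the vertices that belong to both an asymmetric dyad and a mutual dyad. Put $g=(s-m,\;w,\;s-3m)$. Conditions (L), (T) and (I) hold.

**Proposition 5.1.** *Suppose that $\theta_3=-\frac12\log2$, $\lambda:=\sqrt2e^{\theta_1}\ge9$ and $\theta_2\le-5\lambda/2$. Then $\mathcal I_n(\theta)_{33}\asymp n^2$, and $\mathcal I_n(\theta)^{1/2}(\hat\theta-\theta)$ does not converge to a standard normal law.*

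*Proof.* After summing over orientations, asymmetric and mutual dyads both have weight $\lambda/n$. The law is therefore symmetric under exchanging the two kinds. The exchange fixes $g_1$ and $g_2$ and reverses the sign of $X=g_3$. Networks with only mutual dyads give $\psi_n\ge\lambda n/2-O(1)$.

Partition the vertices into those in no mutual dyad, those in mutual dyads only, and those in both kinds. Let the proportions be $x_1,x_2,x_3$. On the event $|X|\le n$ we have $1\le2^na^X$ for $a\in\{\frac12,1,2\}$. For a given partition, the weight of this event is therefore at most

$$
2^n\exp\Big\{\theta_2x_3n+\frac{\lambda n}2\big[a(x_1+x_3)^2+a^{-1}(x_2+x_3)^2\big]\Big\}
\le2^n\exp\Big\{\frac{\lambda n}2\big(ax_1^2+a^{-1}x_2^2\big)\Big\}.
$$

Take $a=\frac12$ if $x_1\ge\frac23$, take $a=2$ if $x_2\ge\frac23$, and take $a=1$ otherwise. Then $ax_1^2+a^{-1}x_2^2\le5/9$. Summing over the $3^n$ partitions gives

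$$\mathbb P_\theta(|X|\le n)\le C6^ne^{-2\lambda n/9}\to0.$$

As $\mathbb EX=0$, the variance of $X$ is at least $(1-o(1))n^2$. By Lemma S.1 it is at most $Cn^2$, locally uniformly in the parameter.

The mean of $X$ is also zero at $(\hat\theta_1,\hat\theta_2,\theta_3)$. The likelihood equation and the consistency of $\hat\theta$ therefore give, with probability tending to one,

$$n<|X|\le Cn^2|\hat\theta_3-\theta_3|.$$

By symmetry, $X$ is uncorrelated with $g_1$ and $g_2$. So the third coordinate of $\mathcal I_n^{1/2}(\hat\theta-\theta)$ is $(\operatorname{Var}X)^{1/2}(\hat\theta_3-\theta_3)$, which is bounded away from zero with probability tending to one. ∎

## 6. Discussion

Krivitsky and Kolaczyk list three proposed sample sizes for a network: one, the number of vertices, and the number of pairs. All three orders occur among sparse models. The information is bounded in directions that trees cannot detect. In all other directions it has order $n$ at almost every parameter. Where phases coexist it can have order $n^2$.

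Several questions remain. Outside $\Theta$, we have not removed the logarithm from the rate of the MLE or classified its limit laws. We do not know how far (T) can be weakened. We have not treated covariates or curved families. Corollary 3.3 concerns the offset based on $t_1$, and makes no claim about the offset based on $t$.

## Supplement: Proofs

Put $R=2r$, and increase $\ell$ so that $\ell\ge4R$; this preserves (T). A cycle is *short* if its length is at most $\ell$. Let $k(y)$ count the blocks on short cycles. The *degree* of a vertex now means the number of blocks containing it.

Whether a collection of blocks is the block decomposition of a network depends only on its cycles of length at most 3. In particular, a collection without short cycles is a network. An operation that neither creates nor destroys short cycles turns networks into networks.

All estimates are uniform for $\theta$ in a compact set. The notation $\tilde O$ hides powers of $\log n$, and $\|\cdot\|$ is the $\ell^1$ norm.

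### S.1 Types and Entropy

**Trees.** A *type* is an isomorphism class of rooted trees of depth at most $R$. The one-vertex type is $\bullet$, and $\mathbf e_\tau$ is the unit vector at type $\tau$. For a tree $T$ with $|T|$ vertices, put

$$\langle T\rangle=2^{|T|}\prod_v\deg(v)!.$$

This quantity does not increase on passing to a subtree. For all $A,a>0$,

$$
\sum_\tau A^{|\tau|}\langle\tau\rangle^{-a}<\infty,\qquad C^{-|\tau|}\le\frac{\operatorname{aut}(\tau)}{\langle\tau\rangle}\le C^{|\tau|}. \tag{S.1}
$$

For the first claim, the corresponding sum $s_d$ over ordered trees of depth at most $d$ satisfies $s_d\le A\sum_j\{C(s_{d-1}+s_{d-1}^2)\}^j/(j!)^a$. For the second, the number of orderings of $\tau$ is within a factor $C^{|\tau|}$ of $\langle\tau\rangle$. Dividing it by $\operatorname{aut}(\tau)$ gives the number of distinct ordered versions, which lies between $1$ and $C^{|\tau|}$.

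By (S.1), $A^{|\tau|}=O(\langle\tau\rangle^a)$ for all $A,a>0$. Also, there are $x^{o(1)}$ types with $\langle\tau\rangle\le x$, each with $o(\log x)$ vertices.

**Colors.** The type of a vertex is the depth-$R$ unfolding of the network from that vertex, along nonbacktracking walks in the incidence graph. Let $N(y)$ be the vector of type counts.

The *class* $b$ of a block consists of the block and the depth-$(R-1)$ unfoldings hanging from each of its vertices, up to isomorphism. Write $T_b$ for this tree and $q_b$ for the size of the block. Let $a_b$ be the number of permutations of the block's vertices that preserve this structure.

A *color* $c\in b$ is the class with one vertex of the block distinguished. Let $m_c$ be the number of the block's vertices that give color $c$. A type $\tau$ determines the number $D_c(\tau)$ of blocks of color $c$ at its root. Put

$$
M_c(\mu)=\sum_\tau D_c(\tau)\mu_\tau,\qquad E_b(\mu)=q_b^{-1}\sum_{c\in b}M_c(\mu).
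$$

If $D_c(\tau)>0$, then $T_b$ is a subtree of $\tau$, and $c$ determines the degree of the root. Hence $M_c$ and $E_b$ are linear functionals on $\ell^1$ of norm at most $|T_b|$.

Call a vector $V$ *balanced* if $M_c(V)=m_cE_b(V)$ whenever $c\in b$. Every $N(y)$ is balanced. Call $V$ *light* if $|V_\tau|\le C\langle\tau\rangle^{-0.9}$ for some $C$.

**Decomposition into trees.** A light balanced vector satisfies the following identity, of the form familiar from the Bethe approximation:

$$
V=\sum_\tau V_\tau N(\tau)-\sum_b(q_b-1)E_b(V)N(T_b). \tag{S.2}
$$

To see this, regard $\tau$ as a network. Its root has type $\tau$. Every other vertex has the same type as it has in $T_b$, where $b$ is the class of the block at the root that leads to it. Multiply by $V_\tau$ and sum. By balance, each vertex of $T_b$ is counted with weight $E_b(V)$ for each of the $q_b-1$ block vertices from which it does not hang. This proves (S.2).

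Define the linear map

$$G(V)=\sum_\tau V_\tau g(\tau)-\sum_b(q_b-1)E_b(V)g(T_b).$$

By (T), $|G(\mathbf e_\tau)|\le C|\tau|^2$. Applying $f$ to (S.2) gives $G(N(y))=g(y)$ when $y$ has no short cycle. Deleting the blocks on short cycles and using (T), we obtain

$$
g(y)=G(N(y))+\tilde O(1)\quad\text{if all degrees and }k(y)\text{ are at most }\log n. \tag{S.3}
$$

**Rounding.** Write (S.2) as $V=\sum_T\beta_TN(T)$. By (S.1), $\sum_{\langle T\rangle>x}|T|^4|\beta_T|\le Cx^{-0.8}$. For $t>0$, put

$$\Delta=\sum_{\langle T\rangle\le x}\lceil t\beta_T\rceil N(T).$$

This integer vector is supported on $\langle\tau\rangle\le x$ and satisfies

$$
\sum_\tau|\tau|^2|\Delta_\tau-tV_\tau|\le Ctx^{-0.8}+x^{o(1)},\qquad \Delta_\tau\ge tV_\tau-Ctx^{-0.8}. \tag{S.4}
$$

**Configurations.** Let $N\ge0$ be a balanced integer vector of total mass $n$, with every $E_b(N)$ an integer. A *configuration* is built as follows.

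1. Assign types to the $n$ vertices, with counts $N$.
2. Give a vertex of type $\tau$ exactly $D_c(\tau)$ labeled stubs of each color $c$.
3. Take $E_b(N)$ labeled blocks of each class $b$, with labeled positions.
4. Match the stubs bijectively to positions of the same color.

In the resulting collection of blocks, every vertex has its assigned type. Indeed, we claim that for $d<R$ the depth-$d$ unfolding hanging from each position is the prescribed one. This is trivial for $d=0$. The color of a stub records the other branches at its vertex to depth $R-1$, so the claim for $d-1$ at the positions in those branches gives the claim for $d$. The case $d=R-1$ determines the types.

There are $n!\prod_cM_c(N)!/\prod_\tau N_\tau!$ configurations. Put $d_\tau=\prod_cD_c(\tau)!$. Each collection of blocks arises from at most

$$\prod_\tau d_\tau^{N_\tau}\prod_bE_b(N)!\,a_b^{E_b(N)}$$

configurations, with equality for a network with counts $N$.

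Divide the first number by the second, and multiply by the offset $n^{-\sum_b(q_b-1)E_b(N)}$. If $n^{o(1)}$ types and colors occur, Stirling's formula shows that the result is $\exp\{nS(N/n)+n^{o(1)}\}$, where

$$
S(\mu)=-\sum_\tau\mu_\tau\log(d_\tau\mu_\tau)+\sum_b(q_b-1)E_b(\mu)\log\{\kappa_bE_b(\mu)\}. \tag{S.5}
$$

Here $\kappa_b=e^{-1}(\prod_{c\in b}m_c^{m_c}/a_b)^{1/(q_b-1)}$ takes finitely many values.

Set $\Phi_\theta=\theta^\top G+S$. Define $\psi(\theta)$ as the supremum of $\Phi_\theta$ over light balanced probability vectors. The Hölder continuity of $x\log x$ gives, for probability vectors and $\frac12\le\gamma<1$,

$$
|\Phi_\theta(\mu)-\Phi_\theta(\nu)|\le C_\gamma\sum_\tau|\tau|^2|\mu_\tau-\nu_\tau|^\gamma. \tag{S.6}
$$

### S.2 A Fixed-Point Equation

**Lemma S.1.** *For every $A\ge1$, $\mathbb E_\theta A^{|\mathcal B_R(Y,1)|+k(Y)}$ is bounded in $n$.*

*Proof.* Let $H(y)$ be the set of blocks that lie on a short cycle or contain a vertex within distance $R-1$ of vertex 1. The exponent is at most $1+3|H(y)|$. Deleting $H$ is injective on $\{y:H(y)=H\}$, so (T) gives

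$$\mathbb P_\theta(H(Y)=H)\le\prod_{B\in H}Cn^{1-|B|}.$$

It suffices to bound, for each $A$, the total weight of all possible $H$ when a block has weight $An^{1-|B|}$.

Let $t_d$ be the total weight of sets of blocks in which every block is reached from a given vertex by a path of at most $d$ blocks of the set. Breadth-first search gives $t_0=1$ and $t_d\le\exp\{CA(t_{d-1}+t_{d-1}^2)\}$.

The blocks of a cycle cover at most $\sum_B(|B|-1)$ vertices. Hence the total weight of all short cycles is at most a constant $w$.

Choose in $H$ a maximal family of short cycles that cover disjoint vertex sets. Every other block of $H$ is reached within $\ell$ steps from these sets or from vertex 1. The total weight is thus at most $t_\ell\sum_j(wt_\ell^{2\ell})^j/j!$. ∎

By Lemma S.1 and (S.1), we can choose $K=o(\log n)$ with two properties. First, $\sum_{|\tau|>K}\langle\tau\rangle^{-0.9}\le1/n$. Second, with probability $1-O(n^{-2})$ the network is *good*, meaning that $k(Y)\le K$ and every $R$-ball has at most $K$ vertices.

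In a good network, all but $\tilde O(1)$ vertices have types of size at most $K$, and the others have types of size $\tilde O(1)$. So $n^{o(1)}$ types and colors occur, and good networks have $\exp(n^{o(1)})$ different count vectors.

Call a vertex of a type $\tau$ *inner* if its depth is less than $R$, and let $j(\tau)\ge1$ count the inner vertices. Let $\tau[\sigma]$ be obtained by gluing the root of a type $\sigma_v$ to each vertex $v$ of depth $R$. Define

$$
\Gamma_\theta(\mu)_\tau=\frac{\mu_\bullet^{j(\tau)}}{\operatorname{aut}(\tau)}\sum_\sigma\exp\Big\{\theta^\top\Big(g(\tau[\sigma])-\sum_vg(\sigma_v)\Big)\Big\}\prod_v\mu_{\sigma_v}.
$$

By (T), the exponent is $O(|\tau|)$. Thus (S.1) gives, for bounded complex $\theta$ and complex $\mu,\nu$ of norm at most 3,

$$
|\Gamma_\theta(\mu)_\tau|\le C|\mu_\bullet|\langle\tau\rangle^{-0.9},\qquad
|\Gamma_\theta(\mu)_\tau-\Gamma_\theta(\nu)_\tau|\le C\langle\tau\rangle^{-0.9}\|\mu-\nu\|. \tag{S.7}
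$$

In particular, $\Gamma$ is holomorphic as a map into $\ell^1$.

Summing the first bound over $\tau$ shows that a probability vector with $\mu=\Gamma_\theta(\mu)$ has $\mu_\bullet\ge c$. Keeping only the term with all $\sigma_v=\bullet$ then gives the lower bound in

$$
c\langle\tau\rangle^{-1.1}\le\mu_\tau\le C\langle\tau\rangle^{-0.9}. \tag{S.8}
$$

**Lemma S.2.** *With $\nu=N(Y)/n$, we have $\mathbb E_\theta\|\nu-\Gamma_\theta(\nu)\|\le n^{-1/2+o(1)}$.*

*Proof.* We use an identity of Georgii–Nguyen–Zessin type. Fix $\tau$ with $|\tau|\le K$. Put $F(Y)=\nu_\tau-\Gamma_\theta(\nu)_\tau$, which is bounded.

Let $\iota$ range over injections of the vertices of $\tau$ into $\{1,\dots,n\}$. Let $\mathcal A_\iota$ be the set of networks in which the images of inner vertices are isolated, and adding the blocks $\iota(\tau)$ creates no short cycle. Write $y^\iota$ for the result of this addition. Let $X(y')$ count the pairs $(\iota,y)$ with $y\in\mathcal A_\iota$ and $y^\iota=y'$. Since $\rho(\tau)=|\tau|-1$,

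$$
\mathbb E\Big[\frac{X(Y)F(Y)}{n\operatorname{aut}(\tau)}\Big]
=\frac{n^{-|\tau|}}{\operatorname{aut}(\tau)}\sum_\iota\mathbb E\big[\mathbf 1_{\mathcal A_\iota}(Y)\,e^{\theta^\top\{g(Y^\iota)-g(Y)\}}F(Y^\iota)\big].
$$

On the left, $X/\operatorname{aut}(\tau)$ is always at most $n$, and equals $N_\tau+\tilde O(1)$ for good networks.

On the right, (T) bounds the exponent by $C(|\tau|+k(Y))$. By Lemma S.1 and Cauchy–Schwarz, networks that are not good contribute at most $n^{-1+o(1)}$.

For a good network, the exponential is at most $n^{o(1)}$, and $F(Y^\iota)-F(Y)=\tilde O(1/n)$. All but a fraction $\tilde O(1/n)$ of all maps $\iota$ have images more than $3\ell$ apart from each other and from short cycles. For such maps, $Y\in\mathcal A_\iota$ exactly when the inner images are isolated. Because $R=2r$, the exponent is then the one in the definition of $\Gamma$, with $\sigma_v$ the type of $\iota(v)$.

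The identity therefore reads

$$\mathbb E[\nu_\tau F]=\mathbb E[\Gamma_\theta(\nu)_\tau F]+O(n^{-1+o(1)}),$$

that is, $\mathbb EF^2\le n^{-1+o(1)}$. Sum $\mathbb E|F|$ over the $n^{o(1)}$ types with $|\tau|\le K$. Larger types contribute $\tilde O(1/n)$. ∎

### S.3 The Normalizing Constant

For a tree $T$ of radius at most $R$, put $V_T=N(T)-|T|\mathbf e_\bullet$. Let $\mathcal C$ be the set of pairs $(\theta,\mu)$ such that $\mu$ is a balanced probability vector and

$$
\mu=\Gamma_\theta(\mu),\qquad \Phi_\theta'(\mu)V_T=0\quad\text{for all such }T.
$$

By (S.8), $\mathcal C$ is compact over compact sets of $\theta$, and $G$ is continuous on it.

Call $\nu$ *typical* for $(n,\theta)$ if $n\nu$ is the count vector of a good network and

$$
\|\nu-\Gamma_\theta(\nu)\|\le n^{-1/3},\qquad \Phi_\theta(\nu)\ge\psi_n(\theta)/n-n^{-2/3}.
$$

**Lemma S.3.**

(i) *$|\psi_n-n\psi|\le n^{o(1)}$.*

(ii) *With probability $1-O(n^{-1/7})$, $Y$ is good and $N(Y)/n$ is typical.*

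(iii) *If $\theta_n\to\theta$ and $\nu_n$ is typical for $(n,\theta_n)$, then a subsequence of $\nu_n$ converges to a maximizer $\mu$ of $\Phi_\theta$. Moreover, $(\theta,\mu)\in\mathcal C$, and $G(\mu)$ is a subgradient of $\psi$ at $\theta$.*

*Proof. Upper bound.* By (S.3) and (S.5), the good networks with counts $N$ have total weight at most $\exp\{n\Phi_\theta(N/n)+n^{o(1)}\}$. There are $\exp(n^{o(1)})$ such $N$. Hence $\psi_n\le n\psi+n^{o(1)}$, and (ii) follows with Lemma S.2.

*Lower bound.* Let $\mu$ be a light balanced probability vector. Apply (S.4) with $x=n^2$ and a suitable $t=n-n^{o(1)}$, and add isolated vertices to reach total mass $n$. The resulting integer vector $N$ has entries greater than $-1$, so it is nonnegative. By (S.6), with $\gamma$ arbitrarily close to 1,

$$\Phi_\theta(N/n)=\Phi_\theta(\mu)+O(n^{-1+o(1)}).$$

A uniform configuration for $N$ has at most $n^{o(1)}$ short cycles in expectation. To see this, fix the colors along a cycle, in one of $n^{o(1)}$ ways. A block of class $b$ and its entry and exit positions can be chosen in $O(E_b(N))$ ways. Its entry position is attached to the exit vertex of the previous block with conditional probability $O(\log n/E_b(N))$.

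So at least half of the configurations have at most $n^{o(1)}$ blocks on short cycles. Delete these blocks. The result is a network with $g=G(N)+O(n^{o(1)})$ and with no larger value of $\rho$. Each network arises from at most $\exp(n^{o(1)})$ collections of blocks. Thus

$$
\psi_n(\theta)\ge n\Phi_\theta(\mu)-n^{o(1)},
$$

uniformly over $\mu$ with a given lightness constant.

*Limits.* Let $\nu_n$ be as in (iii). By (S.7), a subsequence of $\Gamma_{\theta_n}(\nu_n)$ converges in $\ell^1$. Its limit $\mu$ is also the limit of $\nu_n$, and is a balanced probability vector fixed by $\Gamma_\theta$. Moreover,

$$\sum_\tau|\tau|^2|\nu_{n,\tau}-\Gamma_{\theta_n}(\nu_n)_\tau|^{1/2}\to0.$$

Indeed, the support of $\nu_n$ contributes at most $n^{-1/6+o(1)}$, and dominated convergence applies to the other terms. By (S.6), $\Phi_{\theta_n}(\nu_n)\to\Phi_\theta(\mu)$.

First take $\theta_n=\theta$, along a subsequence attaining $\limsup\psi_n/n$. We obtain

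$$\limsup\psi_n(\theta)/n\le\Phi_\theta(\mu)\le\psi(\theta)\le\liminf\psi_n(\theta)/n.$$

Thus $\psi$ is finite and is attained at a vector satisfying (S.8). This proves (i).

The convex function $\psi$ is continuous, so $\mu$ is a maximizer for general $\theta_n$ as well. All entries of $\mu$ are positive, so $\mu+tV_T$ is a competitor for small $|t|$. Hence $(\theta,\mu)\in\mathcal C$. Finally, $\psi(\theta')\ge\Phi_{\theta'}(\mu)$ for all $\theta'$, which gives the subgradient claim. ∎

### S.4 Geometry of the Critical Set

We use four standard facts. For the first, see Gunning and Rossi (1965). For the others, see Bierstone and Milman (1988) and van den Dries and Miller (1996).

- **(F1)** The common zero set of any family of holomorphic functions on a domain in $\mathbb C^d$ is locally the zero set of finitely many of them.
- **(F2)** Near a zero of a real analytic function $F$, we have $\operatorname{dist}(\cdot,F^{-1}(0))\le C|F|^a$ for some $a>0$.
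- **(F3)** A compact semianalytic set has a finite Whitney stratification into analytic manifolds, and its analytic images are subanalytic.
- **(F4)** Let $\mathcal L\subset\mathbb R^p\times\mathbb R^p$ be compact and subanalytic, of dimension at most $p$. Then almost every point of $\mathbb R^p$ has a neighborhood over which $\mathcal L$ is a finite disjoint union of graphs of analytic maps.

**Reduction to finite dimension.** Restrict $\theta$ to a large open ball. Let $\Pi$ project onto a finite set of types containing $\bullet$. By (S.7), we can take this set so large that

$$w\mapsto(I-\Pi)\Gamma_\theta(z+w)$$

is a $\frac12$-contraction of the closed unit ball of the remaining coordinates. This holds for complex $\theta$ in the ball and complex $z$ in the range of $\Pi$ with $\|z\|<2$.

The fixed point $w(\theta,z)$ is holomorphic. Put $\mu(\theta,z)=z+w(\theta,z)$. By Cauchy's estimates, the derivatives of $\mu(\theta,z)$ are light, locally uniformly. Every probability vector $\nu$ satisfies

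$$
\|\nu-\mu(\theta,\Pi\nu)\|\le2\|\nu-\Gamma_\theta(\nu)\|. \tag{S.9}
$$

We may thus identify $(\theta,\mu)\in\mathcal C$ with the point $(\theta,\Pi\mu)$ of a finite-dimensional space.

**Lemma S.4.** *The set $\mathcal C$ is locally the zero set of finitely many analytic functions of $(\theta,z)$. For each compact parameter set there is $\delta\in(0,\frac14]$ with the following property. For large $n$ and every $\nu$ typical for $(n,\theta)$, some $(\theta',\mu)\in\mathcal C$ satisfies $|\theta'-\theta|+\|\mu-\nu\|\le n^{-\delta}$.*

*Proof.* After exponentiating and clearing denominators, $\Phi_\theta'(\mu)V_T=0$ becomes a polynomial equation in $e^{\theta^\top g(T)}$ and finitely many $\mu_\tau$ and $E_b(\mu)$. The other equations are balance, total mass one, and $\Pi\Gamma_\theta(\mu)=\Pi\mu$. On substituting $\mu(\theta,z)$, all become holomorphic on one domain. By (F1), finitely many suffice locally.

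We must check that a real solution $\mu$ near a point of $\mathcal C$ is nonnegative. Such a solution has $\mu_\bullet\ge c$, and the norm $\eta$ of its negative part is small. Comparing $\Gamma_\theta(\mu)$ with $\Gamma_\theta(\mu^+)$ gives

$$
\mu_\tau\ge c\langle\tau\rangle^{-1.1}-C\eta\langle\tau\rangle^{-0.9}.
$$

So $\mu_\tau<0$ requires $C\eta\langle\tau\rangle^{0.2}>c$, and then $|\mu_\tau|\le C\eta^2\langle\tau\rangle^{-0.7}$. Summing gives $\eta\le C\eta^2$, hence $\eta=0$. This proves the first assertion.

Now let $\nu$ be typical, and fix $T$. By Lemma S.3(iii) and (S.8), the entries of $\nu$ on the support of $V_T$ are bounded below for large $n$. Thus $t\mapsto\Phi_\theta(\nu+tV_T)$ has a bounded second derivative on a fixed interval around zero. It is at most $\psi(\theta)$ there, and at $t=0$ it is at least $\psi(\theta)-2n^{-2/3}$. Hence

$$|\Phi_\theta'(\nu)V_T|\le C_Tn^{-1/3}.$$

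Together with (S.9), this shows that each defining function is $O(n^{-1/3})$ at $(\theta,\Pi\nu)$. Cover the relevant compact part of $\mathcal C$ by finitely many neighborhoods in which (F2) applies to the sum of squares of the defining functions. By Lemma S.3(iii), $(\theta,\Pi\nu)$ lies in one of them for large $n$. Now apply (F2) and (S.9). ∎

The second derivative of the entropy is

$$
S''(\mu)(V,V')=-\sum_\tau\frac{V_\tau V'_\tau}{\mu_\tau}+\sum_b(q_b-1)\frac{E_b(V)E_b(V')}{E_b(\mu)}.
$$

By Cauchy–Schwarz, the sum of the absolute values of its terms is at most $2\|V\|_\mu\|V'\|_\mu$, where $\|V\|_\mu^2=\sum_\tau|\tau|V_\tau^2/\mu_\tau$. This norm is finite when $V$ is light and $\mu$ satisfies (S.8).

Call $\theta_0$ *regular* if $\psi$ is analytic near $\theta_0$ and the following holds. Let $(\theta,\mu)\in\mathcal C$ have $(\theta,G(\mu))$ sufficiently close to $(\theta_0,\nabla\psi(\theta_0))$, and let $|h|\le1$. Then there is a balanced $V$ of total mass zero, light with a uniform constant, such that

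$$
h^\top G(V)=-S''(\mu)(V,V)=h^\top J(\theta)h. \tag{S.10}
$$

Define $\Theta$ to be the set of regular points. It is open.

**Lemma S.5.** *Almost every parameter, and every independence parameter, is regular.*

*Proof.* Stratify the part of $\mathcal C$ over a closed cube, using (F3). A tangent vector to a stratum corresponds to a pair $(h,V)$, where $V$ is light and balanced and has total mass zero.

By (S.2), every light balanced $V'$ of mass zero is a series in the vectors $V_T$. By (S.8), $|\Phi_\theta'(\mu)\mathbf e_\tau|\le C|\tau|^3$ on $\mathcal C$, so we may apply $\Phi'_\theta(\mu)$ to this series term by term. Hence $\Phi_\theta'(\mu)V'=0$ on $\mathcal C$. Differentiating along a stratum gives

$$
S''(\mu)(V,V')+h^\top G(V')=0. \tag{S.11}
$$

Termwise differentiation is valid. By (S.8) and Cauchy–Schwarz, the differentiated terms are dominated by constant multiples of $\langle\tau\rangle^{-0.7}$ and $E_b(\langle\cdot\rangle^{-0.7})$, which are summable.

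Since $S''$ is symmetric, any two tangent vectors satisfy $h^\top G(V')=h'^\top G(V)$. Their images $(h,G(V))$ thus form an isotropic subspace of $\mathbb R^{2p}$ for the standard symplectic form. Such a subspace has dimension at most $p$. Therefore the compact subanalytic set

$$\mathcal L=\{(\theta,G(\mu)):(\theta,\mu)\in\mathcal C,\ \theta\text{ in the cube}\}$$

has dimension at most $p$.

Almost every interior point $\theta_0$ of the cube has three properties. It satisfies the conclusion of (F4), and $\psi$ is differentiable at it. By Sard's theorem, it is also a regular value of the projection to $\theta$ from every stratum. Fix such a point.

By Lemma S.3(iii), $\mathcal L$ contains a subgradient of $\psi$ over each $\theta$. These subgradients converge to $\nabla\psi(\theta_0)$ as $\theta\to\theta_0$. Near $\theta_0$ they therefore lie on a single one of the analytic graphs. A convex function with a continuous choice of subgradient is differentiable, so this graph is the graph of $\nabla\psi$.

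Consequently $\psi$ is analytic near $\theta_0$. Also, $G(\mu)=\nabla\psi(\theta)$ whenever $(\theta,\mu)\in\mathcal C$ and $(\theta,G(\mu))$ is near $(\theta_0,\nabla\psi(\theta_0))$. Differentiating gives $G(V)=J(\theta)h$ for every tangent vector $(h,V)$ at such a point. Then (S.11) with $V'=V$ gives (S.10).

It remains to lift each $|h|\le1$ to a tangent vector that is uniformly bounded in the coordinates $(\theta,z)$, for all points of $\mathcal C$ with $\theta$ near $\theta_0$. Suppose this fails along a sequence. We may assume that the points lie in one stratum, converge to a point over $\theta_0$, and have converging tangent spaces. By Whitney's condition (a), the limit space contains the tangent space of the stratum through the limit point. It therefore projects onto $\mathbb R^p$. So bounded lifts exist along the sequence, a contradiction. Bounded lifts give uniformly light $V$, and $\theta_0$ is regular.

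Finally, let $\theta_0$ be an independence parameter. For vectors of total mass one,

$$\Gamma_{\theta_0}(\mu)_\tau=\frac{\mu_\bullet^{j(\tau)}e^{\theta_0^\top g(\tau)}}{\operatorname{aut}(\tau)}.$$

The sum over $\tau$ is strictly increasing in $\mu_\bullet\ge0$, so there is just one fixed probability vector.

Consider the equations $\sum_\tau\mu_\tau=1$ and $\mu_\tau=\Gamma_\theta(\mu)_\tau$ for $\tau\ne\bullet$. Their derivative in $\mu$ at this solution is the identity plus an operator of finite rank. A vector $V$ in its kernel has mass zero, and each $V_\tau$ is a nonnegative multiple of $V_\bullet$. Hence $V=0$, and the derivative is invertible.

The set $\mathcal C$ is compact over compact sets and has a point over every $\theta$. By the implicit function theorem, it is therefore a single analytic graph over a neighborhood of $\theta_0$. On this graph $G(\mu)$ is a continuous subgradient, so it equals $\nabla\psi$. Then (S.10) follows as before.

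The fixed point at $\theta_0$ is the law of a truncated Poisson branching tree, in which a vertex has on average $|B|e^{\theta_0^\top g(B)}/\operatorname{aut}(B)$ child blocks isomorphic to $B$. When $g$ is additive over the blocks of trees, evaluating $G$ at this law gives (3.1). ∎

### S.5 Changing the Type Counts

For a count vector $N$ of any total mass $|N|$, put

$$
W_\theta(N)=\frac1{|N|!}\sum_yn^{-\rho(y)}e^{\theta^\top g(y)}.
$$

The sum is over networks on $\{1,\dots,|N|\}$ with $N(y)=N$ and $k(y)\le\log n$.

**Lemma S.6.** *Let $T$ be a tree with $|T|\le\log n$, with vertex types $\tau(v)$ and block classes $b(B)$. Suppose that all types in $N$ have root degree at most $\log n$, and that $N_{\tau(v)}\ge n^{0.9}$ for every vertex $v$ of $T$. Then*

$$
W_\theta(N+N(T))=\lambda_T\,W_\theta(N)\,\frac{\prod_BE_{b(B)}(N)^{|B|-1}}{\prod_vN_{\tau(v)}}\,\{1+O(n^{-0.8})\},
$$

*where $\lambda_T>0$ may depend on $n$ and $\theta$ but not on $N$.*

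*Proof.* We use the switching method. Start with $y\sqcup T$, where $N(y)=N$.

For each block $B$ of $T$, with $q=|B|$, choose $q-1$ blocks of $y$ of the same class. Identify each with $B$, respecting the class. Write the vertices of these $q$ blocks as the rows of a $q\times q$ array, with corresponding positions in the same column. Replace the rows by the $q$ cyclic diagonals. This only rematches stubs and positions of equal colors, so the result $y'$ has counts $N+N(T)$.

To reverse the operation, we mark in $y'$ the vertices of $T$, and identify the blocks at each marked vertex with the blocks at that vertex in $T$. These data recover the arrays.

Call a switching *allowed* if it involves distinct blocks and, in both $y\sqcup T$ and $y'$, no short cycle comes within distance $R$ of those blocks. An allowed switching preserves the short cycles. It also gives $g(y')=g(y)+g(T)$, because every affected $r$-ball is a tree determined by the type of its root.

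In either direction, a switching is allowed if the chosen blocks of $y$, or the marked vertices of $y'$, are more than $3\ell$ apart from each other and from short cycles. To check this, consider the part common to $y$ and $y'$. The pieces removed are single blocks in one direction and stars of blocks in the other. Call the vertices where they meet the common part *loose*.

In the common part, two loose vertices are at distance at least $\ell-1$. If they come from different pieces, the distance exceeds $\ell$. The inserted blocks form a forest, and none contains two loose vertices from one piece. A new cycle therefore contains a path in the common part between two loose vertices. Either that path joins different pieces, or the cycle uses at least two inserted blocks. In both cases the cycle is not short.

These separation conditions exclude $\tilde O(1)$ possibilities from each of at most $2\log n$ choices, and each choice has at least $n^{0.9}/3$ possibilities. Up to factors depending only on $T$, and factors $1+O(n^{-0.8})$, each $y$ thus has $\prod_BE_{b(B)}(N)^{|B|-1}$ allowed switchings and each $y'$ has $\prod_vN_{\tau(v)}$.

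Count the weighted switchings in both directions. The choices of labels for the vertices of $T$ cancel the ratio of factorials in the definition of $W$. ∎

### S.6 Proof of Theorem 3.2

Fix $\theta_0\in\Theta$. Let $\theta$ range over a small closed ball around it, let $|h|\le1$, and put $\eta=h/\sqrt n$. We first prove that

$$
\psi_n(\theta+\eta)+\psi_n(\theta-\eta)-2\psi_n(\theta)\ge h^\top J(\theta)h-Cn^{-\delta/40}. \tag{S.12}
$$

**Step 1: choosing the shifts.** Partition the range of $\Pi$ into cubes of side $n^{-1/4}$. Consider a cube containing $\Pi\nu$ for some typical $\nu$. By Lemma S.4 and (S.9), there is one point $(\theta',\mu)\in\mathcal C$ within $Cn^{-\delta}$ of $(\theta,\nu)$ for every typical $\nu$ in that cube.

By Lemma S.3(iii) and the continuity of $G$ on $\mathcal C$, the difference $G(\mu)-\nabla\psi(\theta)$ tends to zero uniformly. So we may choose $V$ satisfying (S.10) at $(\theta',\mu)$.

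Apply (S.4) to $V$, with $t=\sqrt n$ and $x=n^{\delta/10}$. Adjust the coefficient of $\mathbf e_\bullet$ to make the total mass zero. This gives an integer combination

$$\Delta=\sum_{\langle T\rangle\le x}a_TN(T),\qquad \sum_T|a_T||T|\le C\sqrt n.$$

Put $\tilde V=\Delta/\sqrt n$. By (S.4) and (S.8),

$$
|G(\tilde V)-G(V)|\le Cx^{-0.8},\qquad
\|\tilde V-V\|_\mu^2\le Cx^{1.1-1.6}+C\sum_{\langle\tau\rangle>x}|\tau|\langle\tau\rangle^{-0.7}\le Cx^{-1/2}.
$$

**Step 2: comparing weights.** Let $N=n\nu$, with $\nu$ typical and in this cube. Pass from $N$ to $N+\Delta$ in $O(\sqrt n)$ steps of the form $\pm N(T)$. Pass from $N-\Delta$ to $N$ by the same steps.

At every stage, each type with $\langle\tau\rangle\le x$ has count at least $cnx^{-1.1}\ge n^{0.9}$. So Lemma S.6 applies. By that lemma and (S.5), a step changes $\log W_\theta$ and $nS(\cdot/n)$ by the same amount, apart from a term independent of $N$ and an error $O(n^{-0.8})$. The terms independent of $N$ cancel between the two paths. Hence

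$$
\log\frac{W_\theta(N+\Delta)W_\theta(N-\Delta)}{W_\theta(N)^2}=S''(\nu')(\tilde V,\tilde V)+O(n^{-0.3})
$$

for some $\nu'$ on the segment between $(N-\Delta)/n$ and $(N+\Delta)/n$.

Every denominator occurring in $S''(\nu')(\tilde V,\tilde V)$ is within a factor $1+O(x^2n^{-\delta})$ of its value at $\mu$. By Step 1 and (S.10), the right side is therefore $-h^\top J(\theta)h+O(x^{-1/4})$.

By (S.3), replacing $\theta$ with $\theta\pm\eta$ multiplies $W_\theta(N\pm\Delta)$ by $\exp\{\pm\eta^\top G(N\pm\Delta)+\tilde O(n^{-1/2})\}$. Also,

$$2\eta^\top G(\Delta)=2h^\top J(\theta)h+O(x^{-1/4}).$$

Combining these estimates,

$$
W_{\theta+\eta}(N+\Delta)\,W_{\theta-\eta}(N-\Delta)\ge W_\theta(N)^2\exp\{h^\top J(\theta)h-Cx^{-1/4}\}.
$$

**Step 3: summing.** Discard the typical $\nu$ for which $\Pi\nu$ is within $Cn^{-1/2}$ of the boundary of its cube. Averaging over translates of the grid shows that some translate loses probability $O(n^{-1/4})$. We use that translate in Steps 1 and 2.

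For the retained vectors, both $N+\Delta$ and $N-\Delta$ stay in the cube of $N$. Since $\Delta$ is constant on each cube, the maps $N\mapsto N+\Delta$ and $N\mapsto N-\Delta$ are each injective. Cauchy–Schwarz and Lemma S.3(ii) now give

$$
\begin{aligned}
e^{\{\psi_n(\theta+\eta)+\psi_n(\theta-\eta)\}/2}
&\ge n!\sum_{N\text{ retained}}\{W_{\theta+\eta}(N+\Delta)W_{\theta-\eta}(N-\Delta)\}^{1/2}\\
&\ge\{1-O(n^{-1/7})\}\exp\{\psi_n(\theta)+\tfrac12h^\top J(\theta)h-Cx^{-1/4}\}.
\end{aligned}
$$

This proves (S.12).

**Step 4: the quadratic expansion.** Let $\xi_n=\psi_n-n\psi$ and $\kappa=\delta/40$. By (S.12), the second differences of $\xi_n$ with step $\eta$ are at least $-Cn^{-\kappa}$. For $\theta$ in a smaller ball and $j=\lfloor n^{\kappa/2}\rfloor$, summing twice gives

$$
\xi_n(\theta+j\eta)-\xi_n(\theta)\ge j\{\xi_n(\theta+\eta)-\xi_n(\theta)\}-Cj^2n^{-\kappa}.
$$

The left side is at most $n^{o(1)}$ by Lemma S.3(i). Hence

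$$\xi_n(\theta+\eta)-\xi_n(\theta)\le n^{-\kappa/2+o(1)}.$$

Exchanging the two points gives the matching lower bound. Iterating extends the estimate to any bounded set of $h$. Thus, uniformly for bounded $h$ and locally uniformly on $\Theta$,

$$
\psi_n(\theta+h/\sqrt n)-\psi_n(\theta)=\sqrt n\,h^\top\nabla\psi(\theta)+\tfrac12h^\top J(\theta)h+o(1). \tag{S.13}
$$

**Step 5: conclusion.** Put $Z_n=\{g(Y)-n\nabla\psi(\theta)\}/\sqrt n$. By (S.13), the moment generating function of $Z_n$ converges to that of $N(0,J(\theta))$. This gives the central limit theorem and the convergence of moments, and so $\mathcal I_n/n\to J$.

Under (I), $J(\theta)$ is positive definite by Theorem 3.1(b), whose proof below does not use Theorem 3.2. The log-likelihood ratio of $\theta+h/\sqrt n$ to $\theta$ is concave in $h$. By (S.13), it equals

$$h^\top Z_n-\tfrac12h^\top J(\theta)h+o(1),$$

uniformly on bounded sets. Its maximizer therefore satisfies $\sqrt n(\hat\theta-\theta)=J(\theta)^{-1}Z_n+o_P(1)$.

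The same argument applies along any sequence $\theta_n\to\theta_0\in\Theta$, which gives local uniformity. The remaining assertions are Lemmas S.3(i) and S.5. ∎

### S.7 Proof of Theorem 3.1

(a) The hypothesis gives $u^\top G=0$, so $u^\top g$ vanishes on networks without short cycles. By (T), $|u^\top g(y)|\le Ck(y)$ for all $y$. Lemma S.1 then bounds the variance of $u^\top g(Y)$. It also bounds the second moment of the likelihood ratio $e^{u^\top g}/\mathbb E_\theta e^{u^\top g}$. So events with vanishing probability under $\theta$ have vanishing probability under $\theta+u$, and no estimator is consistent at both.

(b) Let $T$ be a fixed tree with $q\ge2$ vertices. Let $X_T$ count the components of $Y$ isomorphic to $T$. Put

$$
\Lambda_T=\frac{e^{\theta^\top g(T)}}{\operatorname{aut}(T)}\,n^{1-q}\,N_\bullet(N_\bullet-1)\cdots(N_\bullet-q+1).
$$

By Lemma S.2 and (S.7), $N_\bullet\ge cn$ with probability tending to one. So $\Lambda_T\asymp n$ with probability tending to one, and $\mathbb E\Lambda_T\asymp n$.

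Let $Y^+$ be obtained by building a copy of $T$ on $q$ isolated vertices. For any isomorphism-invariant $F$, we have $\mathbb E[X_TF(Y)]=\mathbb E[\Lambda_TF(Y^+)]$. Thus $U=X_T-\Lambda_T$ satisfies

$$
\mathbb E[UF(Y)]=\mathbb E[\Lambda_T\{F(Y^+)-F(Y)\}].
$$

Taking $F=1$, $F=U$ and $F=u^\top g$ gives, respectively,

$$\mathbb EU=0,\qquad \mathbb EU^2\le Cn,\qquad \operatorname{Cov}(U,u^\top g)=u^\top g(T)\,\mathbb E\Lambda_T.$$

By Cauchy–Schwarz, $u^\top\mathcal I_nu\ge cn\{u^\top g(T)\}^2$. Applying this to $p$ trees whose vectors $g(T)$ form a basis proves the eigenvalue bound.

Moreover, $X_T/\Lambda_T=1+O_P(n^{-1/2})$. For the same $p$ trees, the equations $X_T=\Lambda_T$ are linear in $\theta$ after taking logarithms. Their solution is the explicit estimator with error $O_P(n^{-1/2})$.

Finally, let $L(h)$ be the log-likelihood ratio of $\theta+h$ to $\theta$. For $|h|\le1$, the eigenvalue bound gives

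$$
\mathbb E_\theta e^{L(h)/2}=\exp\{\psi_n(\theta+h/2)-\tfrac12\psi_n(\theta)-\tfrac12\psi_n(\theta+h)\}\le e^{-cn|h|^2/8}.
$$

By (T), $L$ is $Cn^2$-Lipschitz. Take an $n^{-3}$-net, with $O(n^{3p})$ points, of the sphere $|h|=A\sqrt{\log n/n}$. For large $A$, Markov's inequality shows that $L<-1$ on the whole net with probability tending to one. Then $L<0=L(0)$ on the sphere. By strict concavity, $L$ has a unique maximizer, and it lies inside the sphere. ∎
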